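# The Capacity of Peak-Constrained Underspread Channels with Large Receive Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine the noncoherent capacity of time- and frequency-selective Rayleigh-fading channels with a fixed number of transmit antennas and a large receive array. The input is subject to peak and average power constraints, and the spatial correlation need not be separable. Capacity equals an explicit max–min expression, up to an error that vanishes with the channel spread. The converse rests on an inequality that has no error term and holds for every Gaussian fading law and all antenna numbers. For separable correlation we deduce that (i) the upper bound of Schuster, Durisi, Bölcskei, and Poor is asymptotically exact if and only if the bandwidth reaches an explicit threshold, and (ii) receive correlation helps at every bandwidth. We also show that (iii) for spatially white channels with brick-shaped scattering and a loose peak constraint, capacity has a closed form in which bandwidth and the number of transmit antennas enter only through their product.

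## I. Introduction and Summary of Results

Every additional transmit antenna and every additional coherence band brings fading coefficients that the receiver must learn. Under a peak constraint, this cost eventually outweighs the gain in dimensions. To locate the turning point, one needs the capacity at intermediate bandwidths, where the receiver learns the channel only in part.

Schuster *et al.* [1] studied this question for multiple-input multiple-output (MIMO) channels with wide-sense stationary uncorrelated scattering (WSSUS). They obtained upper and lower bounds, as well as the leading term of capacity as the bandwidth tends to infinity. At intermediate bandwidths their bounds do not meet.

This paper closes the gap when the number of receive antennas is at least of the order of the inverse channel spread. In this regime, channel uncertainty can cost a constant fraction of capacity even though the channel is highly underspread. The data symbols act as imperfect pilots, and capacity depends on how well the receiver can exploit them.

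*Related Work:* The loss caused by spreading a signal too widely was analyzed in [2]. Low-SNR asymptotics for stationary fading appear in [3], and bounds for single-antenna WSSUS channels in [4]. For large receive arrays and block fading, [5], [6] determine the order of growth of capacity, including a critical bandwidth proportional to the square root of the array size. Joint channel and data estimation was studied with the nonrigorous replica method in [7].

With block fading and independent and identically distributed (i.i.d.) inputs, the channel is a spiked Wishart model. Its mutual information was found by Miolane [8], and more general low-rank models are treated in [9]–[11]. Our formula has the same replica-symmetric form. Those results concern a given prior, and require independence or concentration of the free energy. A converse must cover all input distributions. Moreover, the unitary symmetry that simplifies this task for block fading [12] is absent here.

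Our upper bound is proved by interpolation, in the tradition of the Guerra-type bound for symmetric matrices in [13]. The new element is a path along which the remainder has a definite sign for the nonsymmetric channel. Our lower bound combines known ideas: weak side information to reduce posterior correlations [14], the link between fluctuations of the free energy and of the overlap [9], and joint convexity in the SNRs [10], used through a tangent plane as in [15, App. B.2]. We arrange these so that the error does not grow with the number of coherence regions.

*Contributions:*

- We prove a nonasymptotic upper bound on mutual information for arbitrary Gaussian fading and arbitrary bounded inputs (Theorem 2).
- We show that independent inputs attain this bound for large arrays (Theorem 3), which determines capacity (Theorem 4).
- We find the exact threshold above which the bound of [1] is tight (Theorem 6), give single-letter formulas below it (Theorems 7 and 8), and determine the effect of receive correlation (Corollary 9).

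*Notation:* A star on a matrix denotes conjugate transposition, $\preceq$ is the positive semidefinite order, and $a^+=\max(a,0)$. The norm $\|\cdot\|$ is Euclidean or Frobenius, and $\|u\|_2=(\mathbb E\|u\|^2)^{1/2}$. Scalar functions act on Hermitian matrices through their eigenvalues. The symbol $z$ always denotes independent $\mathcal{CN}(0,I)$ noise. Logarithms are natural.

## II. System Model

### A. Discretized Channel

We use the discretized WSSUS model of [1], with $M$ transmit and $N$ receive antennas:
$$y_k=H_kx_k+z_k,\qquad k\in\mathcal K. \tag{1}$$
Here $\mathcal K\subset\mathbb Z^2$ is a rectangle of $n=n_1n_2$ time-frequency slots. The matrices $H_k\in\mathbb C^{N\times M}$ form a zero-mean, jointly proper Gaussian, stationary field, independent of the input. Both terminals know its law, and neither knows its realization. We normalize $\mathbb E\|H_k\|^2=M$, so the array gain is absorbed into the input power.

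The matrix-valued spectral density of the field is supported in $[-\mu_1/2,\mu_1/2]\times[-\mu_2/2,\mu_2/2]$, where $\mu_i\le1$. We call $\mu=\mu_1\mu_2$ the *spread* and assume $n_i\ge1/\mu_i$. Let $b$ be an upper bound on the operator norm of the spectral density.

The channel is *separable* if its spectral density is $f\,\Lambda\otimes\Sigma$. The scalar density $f$, with $\int f=1$, is the rescaled scattering function. The receive correlation $\Lambda$ has eigenvalues $\lambda_0\ge\lambda_1\ge\cdots$ with sum $1$. The transmit correlation $\Sigma$ has trace $M$ and largest eigenvalue $\sigma_0$. In this case one can take $b=\lambda_0\sigma_0\|f\|_\infty$.

### B. Power Constraints and Capacity

For $\rho>0$ and $\beta\ge1$, the input must satisfy
$$\mathbb E\sum_k\|x_k\|^2\le n\rho,\qquad \|x_k\|^2\le A:=\beta\rho\quad\text{almost surely}. \tag{2}$$
Let $C_{\mathcal K}=n^{-1}\sup I(x;y)$. Since $nC_{\mathcal K}$ is superadditive, $C_{\mathcal K}$ converges to a limit $C$ as $n_1,n_2\to\infty$.

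In the physical units of [1], with bandwidth $W$, power $P_{\rm av}$, grid area $TF$, and channel spread $\Delta_{\mathbb H}$,
$$\rho=NP_{\rm av}TF/W,\qquad \mu=TF\Delta_{\mathbb H}. \tag{3}$$
Multiplication by $W/(TF)$ converts nats per slot into nats per second.

### C. Scope and Limitations of the Model

The *large-array regime* is $\mu\to0$ with $M$, $A$, and $b$ fixed. Constants in $O(\cdot)$ depend only on these three numbers. For a spatially white channel with brick-shaped scattering function, $b=1/(N\mu)$, so $N$ must be at least of order $1/\mu$. Theorem 2 needs no such restriction. As in [1], we do not account for the error made in discretizing the continuous-time channel.

## III. Capacity Bounds

For a random vector $u$ with finite second moment, define
$$\mathcal F(u)=D(P_{u+z}\|P_z)=\mathbb E\|u\|^2-I(u;u+z).$$
We use the following standard properties.

**Lemma 1.**

(a) For a deterministic matrix $L$, the quantity $\mathcal F(Lu)$ depends only on $\Gamma=L^*L$. It is nondecreasing and convex in $\Gamma\succeq0$. Its gradient is $\mathbb E[\hat u\hat u^*]$, where $\hat u=\mathbb E[u\mid Lu+z]$.

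(b) Suppose a subvector $u_1$ is observed at SNR $s$, with the other observations held fixed. Then $\frac{d}{ds}\mathbb E\|\hat u_1\|^2\ge\mathbb E\|C_1\|^2$, where $C_1$ is the posterior covariance of $u_1$.

(c) $\mathcal F(u_1,u_2)\ge\mathcal F(u_1)+\mathcal F(u_2)$, with equality if $u_1$ and $u_2$ are independent.

(d) $|\mathcal F(u)-\mathcal F(u')|\le2\max(\|u\|_2,\|u'\|_2)\,\|u-u'\|_2$.

Parts (a) and (b) follow from the gradient and Hessian formulas for Gaussian channels [16]–[18], applied to real and imaginary parts. Part (c) holds because $P_z$ is a product measure. For (d), the derivative of $\mathcal F$ along $u_t=u+t(u'-u)$ is $2\operatorname{Re}\mathbb E[\hat u_t^*(u'-u)]$.

Write $(H_k)_{k\in\mathcal K}$ as a linear function of $g\sim\mathcal{CN}(0,I)$. Then (1) becomes $y=Xg+z$, where the matrix $X$ is determined by $x$.

A *profile* is a family $D=(D_k)$ of $M\times M$ positive semidefinite matrices. Define the Hermitian matrix $Q[D]$ by $g^*Q[D]g=\sum_k\operatorname{tr}(H_kD_kH_k^*)$, and put
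$$\Psi[D]=\operatorname{tr}Q[D]-\log\det(I+Q[D])=\mathcal F\big((H_kD_k^{1/2})_k\big).$$
By Lemma 1(a), $\Psi$ is convex. Its gradient is $\nabla_k\Psi[D]=\mathbb E[\hat H_k^*\hat H_k]$, where $\hat H$ is the conditional-mean estimate from pilots with profile $D$.

Let $xx^*$ denote the profile $(x_kx_k^*)$. Since $X^*X=Q[xx^*]$,
$$I(x;y)=\mathbb E\,\Psi[xx^*]-\mathcal F(Xg). \tag{4}$$

For a law $p$ on $\mathbb C^M$ with $P=\mathbb E[xx^*]$, set
$$I_p(r)=I(x;r^{1/2}x+z),\qquad \psi_p(r)=\operatorname{tr}(rP)-I_p(r),$$
$$\psi_p^*(q)=\sup_{r\succeq0}\{\operatorname{tr}(rq)-\psi_p(r)\}.$$
The conjugate $\psi_p^*$ vanishes at $0$ and is infinite unless $q\preceq P$.

For a family of laws $p=(p_k)$ with second-moment profile $P$, define
$$\mathcal I(p)=\min_q\Big\{\Psi[P]-\Psi[q]+\sum_k\psi^*_{p_k}(q_k)\Big\}, \tag{5}$$
where the minimum is over profiles. An equivalent form is
$$\mathcal I(p)=\min_q\Big\{\sum_kI_{p_k}(\nabla_k\Psi[q])+B[P,q]\Big\}, \tag{6}$$
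where
$$B[P,q]=\Psi[P]-\Psi[q]-\sum_k\operatorname{tr}\big(\nabla_k\Psi[q](P_k-q_k)\big).$$

To see the equivalence, fix $q$ and let $r_k=\nabla_k\Psi[q]$. Inserting $r_k$ into the supremum that defines $\psi^*_{p_k}$ shows that (5) is at least (6). For the reverse inequality, evaluate (5) at $q_k'=\nabla\psi_{p_k}(r_k)$ and bound $\Psi[q']$ below by its tangent at $q$. The same argument shows that (6) may be restricted to $q_k\preceq P_k$.

In (6), $q$ is a profile of virtual pilots. The first term is the coherent rate over the channel estimated from these pilots. The second term is a penalty for the mismatch between $q$ and the true power profile.

### A. Upper Bound

**Theorem 2.** Let $(H_k)$ be any zero-mean jointly proper Gaussian family, and let $x$ be any bounded input, with marginals $p_k$. For every profile $q$, with $\hat H$ the corresponding pilot-based estimate,
$$I(x;y)\le I\big(x;(\hat H_kx_k+z_k)_k\mid\hat H\big)+\mathbb E\,B[xx^*,q]. \tag{7}$$
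Moreover,
$$I(x;y)\le\mathbb E\,\Psi[xx^*]-\Psi[q]+\sum_k\psi^*_{p_k}(q_k). \tag{8}$$

*Proof:* Let $Q=Q[q]$ and $S=Q(I+Q)^{-1}$. The pilot-based estimate $v$ of $g$ has law $\mathcal{CN}(0,S)$, and $Xv=(\hat H_kx_k)_k$. In Appendix A we prove the key inequality
$$\mathcal F(Xg)\ge\mathbb E_v\,\mathcal F(Xv)-\log\det(I+Q)+\operatorname{tr}S, \tag{9}$$
in which $\mathcal F(Xv)$ is computed for fixed $v$.

We have $\mathbb E_v\mathcal F(Xv)=\mathbb E\operatorname{tr}(X^*XS)-I(x;Xv+z\mid v)$. Also, $\sum_k\operatorname{tr}(\nabla_k\Psi[q]D_k)=\operatorname{tr}(SQ[D])$ for every profile $D$, and $\operatorname{tr}(QS)+\operatorname{tr}S=\operatorname{tr}Q$. Substituting (9) into (4) therefore gives (7).

Next, Lemma 1(c) and the definition of $\psi^*_{p_k}$ give
$$\mathcal F(Xv)\ge\sum_k\psi_{p_k}(\hat H_k^*\hat H_k)\ge v^*Qv-\sum_k\psi^*_{p_k}(q_k).$$
Since $\mathbb E[v^*Qv]=\operatorname{tr}(QS)$, inequality (9) yields $\mathcal F(Xg)\ge\Psi[q]-\sum_k\psi^*_{p_k}(q_k)$. This proves (8). ∎

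For $q=0$, the theorem is the usual low-SNR bound, which compares the output with pure noise. Nonzero $q$ accounts for the part of the channel that can be learned without decoding.

### B. Lower Bound

**Theorem 3.** In the model of Section II, let the $x_k\sim p_k$ be independent, with $\|x_k\|^2\le A$. Then
$$I(x;y)\ge\mathcal I(p)-O(n\mu^{1/8}).$$

*Proof:* Put $\epsilon=\mu^{1/8}$.

*Step 1: Cells.* Divide side $i$ of $\mathcal K$ into as few intervals as possible, each with at most $\lceil\epsilon/\mu_i\rceil$ points. This gives $K$ rectangular cells, and $n_i\mu_i\ge1$ implies
$$K\le4n\mu/\epsilon^2=4n\epsilon^6. \tag{10}$$
Let $n_\ell$ be the size of cell $\ell$, and let $\ell(k)$ be the cell containing $k$. For $j$ and $k$ in the same cell, the support assumption gives $\mathbb E\|H_k-H_j\|^2\le4\pi^2\epsilon^2M$.

Let $\bar H_\ell$ be the average of $H_k$ over cell $\ell$. Let $G_\ell$ be its projection onto the ball of radius $\sqrt M$. We have $\mathbb E\|\bar H_\ell\|\le\sqrt M$, and the covariance of $\bar H_\ell$ has operator norm at most $b\mu$. The Gaussian Poincaré inequality gives
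$$\mathbb E\|\bar H_\ell-G_\ell\|^2\le\operatorname{Var}\|\bar H_\ell\|\le b\mu.$$

Set $u=(G_{\ell(k)}x_k)_k$ and $\tilde\Psi[D]=\mathcal F((G_{\ell(k)}D_k^{1/2})_k)$. By Lemma 1(d), whenever $\operatorname{tr}D_k\le A$ for all $k$,
$$\mathcal F(Xg)=\mathcal F(u)+O(\epsilon n),\qquad\Psi[D]=\tilde\Psi[D]+O(\epsilon n). \tag{11}$$

*Step 2: Weak side information.* For $t\ge0$ and profiles $r$ and $D$, let
$$\Omega(t,r,D)=\mathcal F\big(\sqrt t\,u,\ (r_k^{1/2}x_k)_k,\ (G_{\ell(k)}D_k^{1/2})_k\big).$$
This function is jointly convex by Lemma 1(a). At the point $(1,0,sI)$, its gradients with respect to $t$, $r_k$, and $D_k$ are
$$\mathbb E\|\hat u\|^2,\qquad q_k:=\mathbb E[\hat x_k\hat x_k^*],\qquad R_{\ell(k)}:=\mathbb E[\hat G_{\ell(k)}^*\hat G_{\ell(k)}].$$
Hats denote posterior means at that point. Appendix B shows that, for some $s\in[0,\epsilon]$,
$$\mathbb E\|\hat u\|^2=\sum_k\operatorname{tr}(R_{\ell(k)}q_k)+O(\epsilon n). \tag{12}$$

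*Step 3: Tangent plane.* By independence, $\Omega(0,r,q)=\sum_k\psi_{p_k}(r_k)+\tilde\Psi[q]$. Monotonicity and convexity give, for every $r$,
$$\begin{aligned}\mathcal F(u)&\le\Omega(1,0,sI)\\&\le\Omega(0,r,q)+\mathbb E\|\hat u\|^2-\sum_k\operatorname{tr}(r_kq_k)-\sum_k\operatorname{tr}\big(R_{\ell(k)}(q_k-sI)\big)\\&=\tilde\Psi[q]-\sum_k\big\{\operatorname{tr}(r_kq_k)-\psi_{p_k}(r_k)\big\}+O(\epsilon n).\end{aligned}$$
The error does not depend on $r$. Optimizing over $r$ and applying (11), we obtain
$$\mathcal F(Xg)\le\Psi[q]-\sum_k\psi^*_{p_k}(q_k)+O(\epsilon n).$$
Finally, $\mathbb E\Psi[xx^*]\ge\Psi[P]$ by convexity. The claim follows from (4). ∎

### C. Capacity

Define
$$C^\star_{\mathcal K}=\frac1n\sup\sum_iw_i\,\mathcal I(p^i). \tag{13}$$
The supremum is over finitely many time-sharing weights $w_i$ and families $p^i=(p^i_k)$. Each $p^i_k$ must be supported in $\{\|x\|^2\le A\}$, and $\sum_{i,k}w_i\operatorname{tr}P^i_k\le n\rho$. By (6), this expression involves only deterministic matrices and mutual informations of $M$-dimensional Gaussian channels without fading.

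**Theorem 4.** For every channel in Section II,
$$|C_{\mathcal K}-C^\star_{\mathcal K}|\le c(M,A,b)\,\mu^{1/8}.$$
The constant does not otherwise depend on $N$, $\mathcal K$, the scattering function, or the spatial correlation.

*Proof:* Mutual information is concave in the input law, so Theorem 3 gives the lower bound on $C_{\mathcal K}$.

For the upper bound, take any input that satisfies (2). Let $U$ record the cell averages of $x_kx_k^*$, with entries rounded to precision $\epsilon$. By (10), the entropy of $U$ is $O(K\log(2/\epsilon))=O(\epsilon n)$. Hence $I(x;y)\le I(x;y\mid U)+O(\epsilon n)$.

Condition on a value of $U$, and let $p$ and $P$ be the conditional marginals and second moments. The cell averages of $xx^*$ and of $P$ differ by $O(\epsilon)$. By Lemma 1(a), $\tilde\Psi$ depends only on cell averages, and its gradient in each slot has trace at most $M$. Together with (11), this gives $\Psi[xx^*]\le\Psi[P]+O(\epsilon n)$.

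By (8), the conditional mutual information is at most $\mathcal I(p)+O(\epsilon n)$. Averaging over $U$ produces an admissible combination in (13). ∎

## IV. The Large-Array Regime

From now on the channel is separable. Let $C^\star$ be any limit point of $C^\star_{\mathcal K}$ as $n_1,n_2\to\infty$, so that $C=C^\star+O(\mu^{1/8})$. Replacing $x_k$ by $\Sigma^{1/2}x_k$ moves the transmit correlation into the power constraints. We may therefore evaluate $\Psi$ with $\Sigma=I$.

The scattering function and the receive correlation enter through
$$\psi_0(a)=a-\sum_r\int\log(1+a\lambda_rf),\qquad\Theta=\psi_0''(0)=\sum_r\lambda_r^2\int f^2.$$
The function $\psi_0''$ is positive and decreasing, and $0\le\psi_0'<1$.

**Lemma 5.**

(a) If $D_j\preceq aI$ for all $j$, then $\nabla_k\Psi[D]\preceq\psi_0'(a)I$ for all $k$.

(b) Every profile satisfies $\Psi[D]\le\sum_k\operatorname{tr}\psi_0(D_k)$.

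(c) If $p_k=p$ for all $k$, then $\mathcal I/n$ converges to
$$\begin{aligned}\mathcal R(p)&=\min_{0\preceq q\preceq P}\big\{\operatorname{tr}[\psi_0(P)-\psi_0(q)]+\psi_p^*(q)\big\}\\&=\min_{0\preceq q\preceq P}\big\{I_p(\psi_0'(q))+\operatorname{tr}[\psi_0(P)-\psi_0(q)-(P-q)\psi_0'(q)]\big\}.\end{aligned} \tag{14}$$

*Proof:* (a) Pilots with profile $D$ are a degraded version of pilots with profile $aI$ on all of $\mathbb Z^2$. For the latter, Wiener filtering gives $\mathbb E[\hat H_k^*\hat H_k]=\psi_0'(a)I$.

(b) Integrate (a) along the path $a\mapsto(\min(D_k,a))_k$.

(c) For a constant profile, Szegő's theorem for multilevel Toeplitz matrices [19] gives $\Psi[D]/n\to\operatorname{tr}\psi_0(D)$. Constant $q$ in (5) yields the upper bound. Applying (b) to $\Psi[q]$ yields the lower bound. The two forms of (14) agree by the argument given after (6). ∎

Let $\phi(m)=-\log(1-m)-m$. Since $I_p(r)\le\log\det(I+rP)$, maximization over $r$ gives
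$$\psi_p^*(P^{1/2}mP^{1/2})\le\operatorname{tr}\phi(m),\qquad0\preceq m\prec I. \tag{15}$$
Equality holds for $p=\mathcal{CN}(0,P)$ with $P\succ0$.

### A. The Critical Bandwidth

**Theorem 6.** Let $A_0=\sigma_0\beta\rho$. Then $C^\star\le\psi_0(A_0)/\beta$, with equality if and only if
$$\Theta A_0^2\le1. \tag{16}$$
Under (16), equality is attained by uniform-phase symbols of peak power on the strongest transmit eigenmode, used for a fraction $1/\beta$ of the time. Otherwise, the gap is at least a positive number that depends only on $\psi_0$, $A_0$, and $\beta$.

*Proof:* After $\Sigma$ is absorbed, $\operatorname{tr}P_k\le A_0$. Write the eigenvalues of all the $P_k$ as $tA_0$, with $t\in[0,1]$. Sums below run over these eigenvalues. The time-sharing average of $\sum t$ is at most $n/\beta$.

Take $q=0$ in (5). With $c_1=A_0^2\psi_0''(A_0)/2$, Lemma 5(b) and strong convexity give
$$\mathcal I(p)\le\sum\psi_0(tA_0)\le\sum\big[t\psi_0(A_0)-c_1t(1-t)\big]. \tag{17}$$
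This proves the upper bound.

Suppose that (16) holds. Let $\psi(s)=\mathcal F(\sqrt s\,x)$, with $x$ uniform on the unit circle. Given $y=\sqrt s\,x+z$, the posterior mean has modulus $\varrho(2\sqrt s|y|)$, where $\varrho$ is the ratio of the modified Bessel functions of orders one and zero.

This ratio solves $\varrho'=1-\varrho/\tau-\varrho^2$ with $\varrho(0)=0$. With $\nu=\sqrt{\tau^2+4}$, the function $\tau/\nu$ is a supersolution, with residual $(\nu-2)^2/\nu^3$. Hence $\varrho(\tau)\le\tau/\nu$. Jensen's inequality then gives
$$\psi'(s)\le\mathbb E\frac{s|y|^2}{1+s|y|^2}\le\frac{s(1+s)}{1+s+s^2}\le s.$$
For the stated input it follows that $\psi_p^*(mP)\ge m^2/2\ge\psi_0(mA_0)$ for $0\le m\le1$. Therefore $\mathcal R(p)=\psi_0(A_0)$, and time sharing gives equality.

Suppose instead that $\Theta A_0^2>1$. Then $\delta=\psi_0(mA_0)-\phi(m)>0$ for some small $m>0$. Choose $q_k=mP_k^2/A_0$. Integrating Lemma 5(a) along the segment from $q$ to $P$ and using (15), we obtain
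$$\begin{aligned}\mathcal I(p)&\le\sum\Big[t(1-mt)\frac{\psi_0(A_0)-\psi_0(mA_0)}{1-m}+\phi(mt)\Big]\\&\le\sum\big[t(\psi_0(A_0)-\delta)+c_2t(1-t)\big],\end{aligned}$$
where $c_2=m\psi_0(A_0)/(1-m)$. Average this bound and (17) with weights proportional to $c_1$ and $c_2$, respectively. The terms in $t(1-t)$ cancel, and the gap is at least $\delta c_1/(\beta(c_1+c_2))$. ∎

The value $\psi_0(A_0)/\beta$ differs by at most $\lambda_0(\sigma_0\rho)^2/2=O(\mu)$ per slot from the bound $U_1$ of [1, Theorem 1], evaluated at full power. Define $\kappa_{\mathbb H}$ as the integral of the squared scattering function and $\theta=\sum_r(N\lambda_r)^2$, as in [1]. By (3), condition (16) reads
$$W\ge W_{\rm c}:=\sigma_0\beta P_{\rm av}\sqrt{TF\,\theta\,\kappa_{\mathbb H}}. \tag{18}$$
Thus, for large arrays, rank-one beamforming is optimal throughout this range of finite bandwidths. The threshold is the counterpart, for selective channels, of the eigenvalue transition of Baik, Ben Arous, and Péché [20].

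### B. Below the Critical Bandwidth

Let $i(s)$ be the mutual information of a uniform-phase input on the complex Gaussian channel at SNR $s$. This input achieves the peak-constrained capacity whenever $s\le s_0$, where $s_0\approx3.01$ [21].

**Theorem 7.** Let $M=1$ and $\beta=1$, and consider
$$\min_{0\le q\le\rho}\big\{i(\rho\psi_0'(q))+\psi_0(\rho)-\psi_0(q)-(\rho-q)\psi_0'(q)\big\}. \tag{19}$$
If a minimizer satisfies $\rho\psi_0'(q)\le s_0$, then $C^\star$ equals (19). In particular, this holds if $\rho\le s_0$ or $W\ge W_{\rm c}/\sqrt{s_0}$.

*Proof:* Achievability follows from (14). Write the minimizer as $m\rho$, and use the profile $mP$ in (6). By Lemma 5(a), each coherent term is at most $i(\rho\psi_0'(m\rho))$.

Let $a_j$ be the eigenvalues of $Q[P]$. Then
$$B[P,mP]=\sum_j\big[t_j-\log(1+t_j)\big],\qquad t_j=\frac{(1-m)a_j}{1+ma_j}.$$
This is nondecreasing in every $a_j$, so it is largest when $P_k=\rho$ for all $k$. Szegő's theorem gives the remaining terms of (19). The last assertion follows from $\psi_0'(q)\le\min(1,\Theta\rho)$. ∎

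### C. Bandwidth and Number of Antennas

For $\kappa>0$, define
$$\chi_\kappa(a)=\begin{cases}a-\kappa\log(1+a/\kappa),&a\le\sqrt\kappa,\\[4pt]\log\dfrac{a(1+a)}{a+\kappa}-\kappa\log\Big(1+\dfrac1a\Big)+\dfrac\kappa a,&a>\sqrt\kappa.\end{cases} \tag{20}$$
Let $\bar\chi_\kappa$ be its least concave majorant on $[0,\infty)$.

**Theorem 8.** Let $\Sigma=I$ and $\Lambda=I/N$, let $f=1/\mu$ on its rectangle, and put $\kappa=N\mu$. For every $\beta$,
$$C^\star\le M\bar\chi_\kappa(\rho/M).$$
For fixed $\kappa$, $M$, and $\rho$, the gap tends to zero as $\beta\to\infty$, uniformly in $\mu$.

*Proof:* Here $\psi_0(a)=a-\kappa\log(1+a/\kappa)$. Differentiation shows that
$$\chi_\kappa(a)=\min_{0\le q<a}\{\psi_0(a)-\psi_0(q)+\phi(q/a)\}, \tag{21}$$
with minimizer $q=(a^2-\kappa)^+/(1+a)$. By (14) and (15), $\mathcal R(\mathcal{CN}(0,aI))=M\chi_\kappa(a)$.

Clip this Gaussian input at radius $\sqrt A$. By Lemma 1(d) and the second form of (14), the resulting rate converges to $M\chi_\kappa(a)$ as $A\to\infty$. Time sharing gives the majorant. The converse is proved in Appendix C. ∎

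Letting first $\mu\to0$ and then $\beta\to\infty$, the capacity in nats per second is asymptotic to
$$\frac{MW}{TF}\,\bar\chi_\kappa\!\Big(\frac{NP_{\rm av}TF}{MW}\Big). \tag{22}$$
Transmit antennas and bandwidth are therefore interchangeable. If $a_\kappa$ maximizes $\chi_\kappa(a)/a$, then (22) is maximal once $MW\ge NP_{\rm av}TF/a_\kappa$.

As $\kappa\to\infty$, we have $\chi_\kappa(t\sqrt\kappa)\to2\log t+1/(2t^2)$ for $t\ge1$. Numerical maximization gives $a_\kappa\approx2.38\sqrt\kappa$ and a maximal rate of approximately
$$0.766\,P_{\rm av}\sqrt{N/(TF\Delta_{\mathbb H})}.$$
This is a square-root law of the kind found for block fading in [5], [6], now with its constant.

### D. Spatial Correlation

**Corollary 9.** For all $\rho$, $\beta$, $f$, $\Sigma$, and $\mathcal K$, the quantity $C^\star_{\mathcal K}$ is Schur convex in the receive eigenvalues.

*Proof:* We have $\Psi[D]=\sum_r\Psi_1[\lambda_rD]$, where $\Psi_1$ and $Q_1$ refer to one unit-gain receive antenna. The second derivative of $\lambda\mapsto\Psi_1[\lambda D]$ is $\sum_j(a_j/(1+\lambda a_j))^2$, where the $a_j$ are the eigenvalues of $Q_1[D]$. This expression is nondecreasing in $D$.

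For $q\preceq P$, the objective in (5) is therefore symmetric and convex in $(\lambda_r)$, and hence Schur convex. Minima, averages, and suprema preserve Schur convexity. ∎

In [1], receive correlation was shown to help for sufficiently large bandwidth. In the large-array regime, it helps at every bandwidth.

## V. Discussion and Outlook

Theorem 4 gives the capacity of the model in [1] for large receive arrays, at every fixed SNR after array gain. At or above $W_{\rm c}$, the minimum in (5) for the optimal input is attained at $q=0$. Below $W_{\rm c}$, nonzero virtual pilots give a strictly better converse, and the earlier upper bound is no longer tight.

Three limitations remain. First, (13) contains an optimization over slots. Time sharing among i.i.d. inputs solves it under (16) and in the settings of Theorems 7 and 8, but we have not proved that it always does. Second, the error in Theorem 4 is additive, and its exponent has not been optimized. It does not replace the expansion in [1] for a fixed array and $W\to\infty$. Third, the number of transmit antennas is fixed. Theorem 2 remains valid when $M$ is of order $1/\mu$, but we do not claim that it is tight there.

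## Appendix A: An Inequality for Bilinear Gaussian Channels

**Lemma 10.** Let $X$ be a bounded random matrix, let $Q\succeq0$, and put $S=Q(I+Q)^{-1}$. Let $g\sim\mathcal{CN}(0,I)$ and $v\sim\mathcal{CN}(0,S)$ be independent of $X$. Then (9) holds.

*Proof:* For a deterministic vector $v$ and $0<w\le1$, put
$$u=X(v+\sqrt w\,g),\qquad y=u+z,\qquad\varphi(v,w)=\mathcal F(u).$$
Let $p_y$ be the density of $y$, and let $L$ be its ratio to the noise density. Given $X$ and $y$, the vector $g$ is Gaussian, with bounded covariance and with mean linear in $(y,v)$. All posterior moments therefore grow at most polynomially. This justifies the differentiations and integrations by parts below.

Denote posterior covariances given $y$ by $C_{uu}$, $C_{gu}$, and $C_{gg}$, and let $\hat g=\mathbb E[g\mid y]$. Bayes' rule gives
$$\partial_{\bar y}\partial_y\log L=C_{uu},\qquad\partial_y\hat g=C_{gu},\qquad\partial_{\bar v}\log p_y=\hat g/\sqrt w.$$
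Define
$$V=\mathbb E[X^*C_{uu}X],\qquad J=\mathbb E[\hat g\hat g^*]/w.$$
Differentiate $\varphi=\int p_y\log L$, and use the heat equation $\partial_wp_y=\operatorname{tr}\partial_{\bar v}\partial_vp_y$. This gives
$$\partial_{\bar v}\partial_v\varphi=V+J,\qquad\partial_w\varphi=\operatorname{tr}V. \tag{23}$$

Gaussian integration by parts in $g$ yields $wJ=\mathbb E[\hat gg^*]=\sqrt w\,\mathbb E[C_{gu}X]$. Also, $\mathbb E\,C_{gg}=I-wJ$. The joint posterior covariance of $(u,g)$ is positive semidefinite. Multiplying it on the right by $\operatorname{diag}(X,I)$, on the left by the adjoint, and taking expectations, we obtain
$$\begin{pmatrix}V&\sqrt w\,J\\\sqrt w\,J&I-wJ\end{pmatrix}\succeq0.$$
Now multiply on the left by $(I,\,-\sqrt w\,Q)$ and on the right by its adjoint. After rearrangement,
$$V+J+wQ^2\succeq(I+wQ)J(I+wQ).$$
With $T_w=(I+wQ)^{-2}$, it follows that
$$\operatorname{tr}\big(T_w(V+J)\big)-\operatorname{tr}J\ge-w\operatorname{tr}(Q^2T_w). \tag{24}$$

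Choose
$$S_w=\int_w^1(I-T_t)\,dt,\qquad\Phi(w)=\mathbb E\,\varphi(v_w,w),\qquad v_w\sim\mathcal{CN}(0,S_w).$$
Then $S_1=0$ and $S_0=S$. By Lemma 1(d), $\Phi$ is continuous on $[0,1]$, with $\Phi(1)=\mathcal F(Xg)$ and $\Phi(0)=\mathbb E_v\mathcal F(Xv)$. By (23) and (24),
$$\Phi'(w)=\mathbb E\big[\operatorname{tr}V-\operatorname{tr}\big((I-T_w)(V+J)\big)\big]\ge-w\operatorname{tr}(Q^2T_w).$$
Finally, $\int_0^1w\operatorname{tr}(Q^2T_w)\,dw=\log\det(I+Q)-\operatorname{tr}S$. ∎

## Appendix B: Concentration of the Channel Estimate

We prove (12). Realize the side information as $Z_\ell(t)=t\sqrt{n_\ell}\,G_\ell+B_\ell(t)$, where the $B_\ell$ are independent standard complex matrix Brownian motions. Let $\mathcal O_t$ be the $\sigma$-field generated by $u+z$ and these processes up to time $t$. It gives the same posterior as the observations that define $\Omega(1,0,tI)$. Put $\hat G_\ell(t)=\mathbb E[G_\ell\mid\mathcal O_t]$ and $h=\epsilon^2$.

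*1) Choice of $s$.* The function $e(t)=\sum_\ell n_\ell\mathbb E\|\hat G_\ell(t)\|^2$ is nondecreasing and takes values in $[0,Mn]$. Hence
$$\int_0^\epsilon e'(t)\,dt\le Mn,\qquad\int_0^\epsilon\big(e(t+h)-e(t)\big)\,dt\le hMn.$$
By Markov's inequality, some $s\in(0,\epsilon)$ satisfies
$$e'(s)\le3Mn/\epsilon,\qquad e(s+h)-e(s)\le3Mn\epsilon. \tag{25}$$
Fix this $s$, and write $\hat G_\ell=\hat G_\ell(s)$.

*2) Fluctuations under the posterior.* Let $C_\ell$ be the covariance of the vectorized matrix $G_\ell$ given $\mathcal O_s$. Lemma 1(b) gives $\sum_\ell n_\ell^2\mathbb E\|C_\ell\|^2\le e'(s)$. By Cauchy–Schwarz, (10), and (25),
$$\sum_\ell n_\ell\mathbb E\|C_\ell\|\le\sqrt{Ke'(s)}=O(n\epsilon^{5/2}).$$

Let $(x',G')$ and $(x'',G'')$ be independent samples from the posterior. Write
$$G_\ell'^*G_\ell''-\hat G_\ell^*\hat G_\ell=(G_\ell'-\hat G_\ell)^*G_\ell''+\hat G_\ell^*(G_\ell''-\hat G_\ell).$$
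Each term has conditional mean square norm at most $M^2\|C_\ell\|$. A second application of Cauchy–Schwarz gives
$$\sum_\ell n_\ell\mathbb E\|G_\ell'^*G_\ell''-\hat G_\ell^*\hat G_\ell\|=O(n\epsilon^{5/4}). \tag{26}$$

*3) Concentration of likelihood ratios.* Fix a unit vector $a\in\mathbb C^M$. For a set $\mathcal S$ of cells, add the observations $(Z_\ell(s+h)-Z_\ell(s))a$ for $\ell\in\mathcal S$. After normalization, all the observations have the form $Y=\xi+\text{noise}$. The signal $\xi$ stacks $u$, the matrices $\sqrt{sn_\ell}\,G_\ell$, and the vectors $\sqrt{hn_\ell}\,G_\ell a$ for $\ell\in\mathcal S$. The log-likelihood ratio against pure noise is
$$\Xi_{\mathcal S}=\log\int\exp\big(2\operatorname{Re}\,\xi'^*Y-\|\xi'\|^2\big)\,P_\xi(d\xi').$$

Since $\|\xi\|^2=O(n)$ almost surely, $\Xi_{\mathcal S}$ is $O(\sqrt n)$-Lipschitz in $Y$. For fixed $x$, the map $g\mapsto\xi$ is $O(1)$-Lipschitz. Indeed, $g\mapsto(H_k)$ has norm at most $\sqrt b$, and cell averaging and projection are contractions. Moreover, changing one $x_k$ changes $\Xi_{\mathcal S}$ by at most $4MA$.

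Apply Gaussian concentration given $x$, and then the bounded-differences inequality in $x$ [22]. It follows that $\Xi_{\mathcal S}$ is sub-Gaussian with variance proxy $O(n)$. As there are $2^K$ sets,
$$\mathbb E\max_{\mathcal S}|\Xi_{\mathcal S}-\mathbb E\,\Xi_{\mathcal S}|=O(\sqrt{nK})=O(n\epsilon^3). \tag{27}$$
By Jensen's inequality, the same estimate holds for $\Gamma_{\mathcal S}=\mathbb E[\Xi_{\mathcal S}-\Xi_\varnothing\mid\mathcal O_s]$.

*4) Fluctuations of the posterior mean.* The variable $\Gamma_{\mathcal S}$ is the conditional divergence of the added observations from noise. Apply Lemma 1(a) under the posterior. It expresses $\Gamma_{\mathcal S}$ as an integral over $[0,h]$ of conditional second moments of estimates of $\sqrt{n_\ell}\,G_\ell a$. These estimates use information between $\mathcal O_s$ and $\mathcal O_{s+h}$. With $\omega_\ell=\|\hat G_\ell a\|^2$, conditional Jensen therefore gives
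$$0\le\frac{\Gamma_{\mathcal S}}h-\sum_{\ell\in\mathcal S}n_\ell\omega_\ell\le\sum_\ell n_\ell\Big(\mathbb E\big[\|\hat G_\ell(s+h)a\|^2\mid\mathcal O_s\big]-\omega_\ell\Big).$$
The right-hand side does not depend on $\mathcal S$, and its mean is at most $e(s+h)-e(s)$. By (25) and (27),
$$\sum_\ell n_\ell\mathbb E|\omega_\ell-\mathbb E\omega_\ell|\le2\,\mathbb E\max_{\mathcal S}\Big|\sum_{\ell\in\mathcal S}n_\ell(\omega_\ell-\mathbb E\omega_\ell)\Big|=O(\epsilon n).$$
Polarization with $M^2$ choices of $a$ gives $\sum_\ell n_\ell\mathbb E\|\hat G_\ell^*\hat G_\ell-R_\ell\|=O(\epsilon n)$.

*5) Conclusion.* We have
$$\mathbb E\|\hat u\|^2=\sum_k\mathbb E\big[x_k'^*G_{\ell(k)}'^*G_{\ell(k)}''x_k''\big].$$
By (26) and the last estimate, replacing $G_\ell'^*G_\ell''$ by $R_\ell$ changes this sum by $O(\epsilon n)$. The resulting terms are $\mathbb E[\hat x_k^*R_{\ell(k)}\hat x_k]=\operatorname{tr}(R_{\ell(k)}q_k)$, which proves (12). ∎

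## Appendix C: Optimization for the Brick-Shaped Scattering Function

We prove the converse in Theorem 8. Let $\mathcal T(a)=T_0+\gamma a$ be a supporting line of $\bar\chi_\kappa$ at $\rho/M$. Then $T_0\ge0$. The function $\chi_\kappa$ is continuously differentiable and grows logarithmically, so $\mathcal T$ is tangent to it at some $a_*>0$. Strict convexity on $[0,\sqrt\kappa]$ forces $a_*>\sqrt\kappa$. The minimizer in (21) at $a_*$ is thus $ma_*$, with $0<m<1$.

We use the following observation.

> (S) Let a continuously differentiable function on $[0,\infty)$ vanish at $0$. Suppose it is convex up to some point, possibly infinite, and concave thereafter. If it is not linear on $[0,a_*]$ and its tangent at $a_*$ has nonnegative intercept, then it lies below that tangent.

Indeed, the intercept condition places $a_*$ in the concave part. The tangent dominates there, and hence at both endpoints of the convex part.

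*1) Choice of virtual pilots.* Put
$$\eta=a_*(1-m)\min\{1,\phi(m)/m\},\qquad\alpha=m+\eta/a_*\le1,$$
$$\pi(a)=(\alpha a-\eta)^+,\qquad\omega(a)=\phi(\pi(a)/a),$$
with $\omega(0)=0$. Then $\pi(a_*)=ma_*$. The function $\omega$ vanishes on $[0,\eta/\alpha]$. Beyond this interval,
$$\frac{a\omega''(a)}{\omega'(a)}=\frac{\alpha a}{\alpha a-\eta}-\frac{(1-\alpha)a}{(1-\alpha)a+\eta}-2$$
is decreasing, so $\omega$ is convex and then concave. Its tangent at $a_*$ has intercept $(\phi(m)-m)^+$, and (S) applies.

If $\alpha<1$, let $\bar\omega$ be this tangent, which passes through the origin. If $\alpha=1$, let $\bar\omega$ be the least concave majorant of $\omega$. The majorant is linear on an interval containing $[0,\eta]$ and equals $\omega$ thereafter. In both cases, $\bar\omega$ is concave and continuously differentiable, $\bar\omega\ge\omega$, $\bar\omega(0)=0$, and $\bar\omega(a_*)=\omega(a_*)$.

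*2) A scalar inequality.* Define
$$\zeta(a)=\psi_0(a)-\psi_0(\pi(a))+\bar\omega(a).$$
By (21), $\zeta\ge\chi_\kappa$, with equality at $a_*$. Its tangent at $a_*$ is therefore $\mathcal T$.

The function $\zeta$ is strictly convex on $[0,\eta/\alpha]$. If $\alpha=1$, it is concave thereafter, because $\psi_0''$ is decreasing. If $\alpha<1$, then for $a>\eta/\alpha$,
$$\zeta''(a)=\frac\kappa{(a+\kappa)^2}-\frac\kappa{(a+(\kappa-\eta)/\alpha)^2},$$
which has constant sign. In either case, (S) gives $\zeta\le\mathcal T$. Also $\zeta(a)\le c'a$ for some constant $c'$, so
$$\zeta(a)\le\gamma a+\min(T_0,c'a). \tag{28}$$

*3) Arbitrary profiles.* Let $E$ be the Fourier transform on $\mathbb C^{\mathcal K}\otimes\mathbb C^M$, followed by restriction to the support of $f$. It is a contraction, and the diagonal blocks of $E^*E$ are $\mu I$. Regard a profile $D$ as a block-diagonal matrix. The nonzero eigenvalues of $Q[D]$ are those of $EDE^*/\kappa$, each repeated $N$ times. Hence
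$$\Psi[D]=\mu^{-1}\operatorname{tr}\psi_0(EDE^*).$$

Given an admissible family $p$, choose $q_k=\pi(P_k)$, and let $a_j$ be the ordered eigenvalues of $EPE^*$. Since $EqE^*\succeq\alpha EPE^*-\eta I$, the $j$th eigenvalue of $EqE^*$ is at least $\pi(a_j)$.

Let $b_i$ be the eigenvalues of $P$, with each eigenvector supported on one slot. Expanding in these eigenvectors gives $a_j=\sum_iw_{ji}b_i$, where
$$w_{ji}\ge0,\qquad\sum_iw_{ji}\le1,\qquad\sum_jw_{ji}=\mu.$$
By (15), concavity of $\bar\omega$, and $\bar\omega(0)=0$,
$$\sum_k\psi^*_{p_k}(q_k)\le\sum_i\bar\omega(b_i)\le\mu^{-1}\sum_j\bar\omega(a_j).$$

Finally, $a_j\le A\tau_j$, where the $\tau_j$ are the ordered eigenvalues of $E^*E$. Combining these estimates with (5) and (28),
$$\mathcal I(p)\le\mu^{-1}\sum_j\zeta(a_j)\le\gamma\sum_k\operatorname{tr}P_k+\mu^{-1}\sum_j\min(T_0,c'A\tau_j).$$
By Szegő's theorem, the empirical distribution of the $nM$ numbers $\tau_j$ converges to $\mu\delta_1+(1-\mu)\delta_0$. The last term is thus at most $nMT_0+o(n)$, uniformly in $p$. Averaging over the time-sharing weights gives
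$$C^\star\le\gamma\rho+MT_0=M\bar\chi_\kappa(\rho/M).\qquad∎$$
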